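\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\h}{\mathfrak{t}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Iw}{\mathfrak{B}}
\newcommand{\Ring}{\mathsf{R}}
\newcommand{\Wt}{\widetilde{W}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title[Affine Springer fibers and Procesi bundles]{Affine Springer fibers and Procesi bundles in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
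\begin{abstract}
Let $G$ be a connected reductive group with Cartan subalgebra $\mathfrak{t}$ and Weyl group $W$. Boixeda Alvarez and Losev proved that two bimodules agree after completion: the equivariant Borel-Moore homology of an equivalued unramified affine Springer fiber, and a space of sections built from a Procesi bundle on a partial resolution of $(\mathfrak{t}\oplus\mathfrak{t}^*)/W$. We give a short proof. We compute each bimodule in codimension one and find the same vanishing conditions, two for each root. The argument needs no Cherednik algebras, quantization, or cohomology vanishing.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a connected reductive group $G$ over $\C$ and an integer $d\geqslant 0$. Choose a maximal torus $T$ and a Borel subgroup containing it. We write $\h$ for the Lie algebra of $T$, $\Lambda$ for its cocharacter lattice, $T^\vee$ for the dual torus, $R^+$ for the set of positive roots, $W$ for the Weyl group, and $\Wt$ for $W\ltimes\Lambda$. In \cite{BL}, Boixeda Alvarez and Losev attach two bimodules to these data and show that their completions are isomorphic. We reprove their theorem by writing both bimodules down.

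The algebras involved are $H=A\#W$, $H^\times=A^\times\#W$ and $H^\wedge=A^\wedge\#W$, where
$$A=\C[\h]\otimes\C[\h^*],\qquad A^\times=\C[\h]\otimes\C[T^\vee],\qquad A^\wedge=\C[\h]\otimes\C[\h^*]^{\wedge_0}.$$
We denote the element of $\Wt$, or of $\C[T^\vee]=\C\Lambda$, given by $\lambda\in\Lambda$ by $t^\lambda$. The substitution $t^\lambda\mapsto e^\lambda$ identifies the completions $\C[T^\vee]^{\wedge_1}$ and $\C[\h^*]^{\wedge_0}$.

The first bimodule comes from coherent sheaves. Put $V=\h\oplus\h^*$ and $Y=V/W$. Let $X$ be a normal variety with $\operatorname{codim}_XX^{sing}\geqslant 4$ and with a projective birational crepant morphism $\rho:X\to Y$. This includes the $\mathbb{Q}$-factorial terminalizations of $Y$ and the partial resolutions used in \cite{BL}. Let $\Pro^{reg}$ be a vector bundle on $X^{reg}$ with an $\Ocal$-linear right action of $H$. Write $\epsilon,\epsilon_-\in\C W$ for the trivial and sign idempotents, and set $\Ocal^{reg}(\ell)=(\Pro^{reg}\epsilon_-)^{\otimes\ell}$. We assume the following.
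\begin{itemize}
\item[(P1)] The subalgebra $\C[Y]\subset H$ acts by the functions pulled back along $\rho$.
\item[(P2)] $\Pro^{reg}\epsilon\cong\Ocal_{X^{reg}}$.
\item[(P3)] For some $\ell>0$, the global sections of $\Ocal^{reg}(\ell)$ generate it in codimension one.
\end{itemize}
Conditions (P1) and (P2) are among the axioms of a Procesi sheaf, \cite[Definition 4.1]{Losev}. There are several Procesi sheaves, and (P3) says which one to take. In \cite{BL} the choice is phrased in terms of the Namikawa-Weyl group, and for the chosen sheaf some $\Ocal^{reg}(\ell)$ extends to an ample line bundle on $X$. We take (P3) as the definition of the choice. Nothing is lost: we show in Remark \ref{Rem:sign} that for $d>0$ the theorem is false whenever (P3) fails. The first bimodule is the $H$-bimodule
$$B_d=\Gamma(X^{reg},\Pro^{reg,*}\otimes\Ocal^{reg}(d)\otimes\Pro^{reg}).$$

The second bimodule comes from topology. Let $\Kcal=\C((t))$, let $\Iw\subset G(\Kcal)$ be the standard Iwahori subgroup, and let $\bb$ be its Lie algebra. For a regular element $s\in\h$, the element $e_d=t^ds$ has the affine Springer fiber
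$$\Fl_{e_d}=\{g\Iw\mid \Ad(g^{-1})e_d\in\bb\}\subset\Fl=G(\Kcal)/\Iw.$$
Its equivariant Borel-Moore homology $H^{BM}_T(\Fl_{e_d})$ is an $H^\times$-bimodule, with the Chern-Springer action on the left and the equivariant-centralizer-monodromy action on the right. Both are recalled in Section \ref{SS_actions}. Set
$$B_d^\wedge=B_d\otimes_AA^\wedge,\qquad H^{BM}_T(\Fl_{e_d})^\wedge=H^{BM}_T(\Fl_{e_d})\otimes_{A^\times}A^\wedge.$$

\begin{Thm}[{\cite[Theorem 1.1]{BL}}]\label{Thm:iso}
The $H^\wedge$-bimodules $B_d^\wedge$ and $H^{BM}_T(\Fl_{e_d})^\wedge$ are isomorphic.
\end{Thm}

We also recover the graded form of the theorem. Place $\h^*\subset\C[\h]$ in degree $2$, and place $\h$, $\Lambda$ and $W$ in degree $0$. Suppose that $\rho$, $\Pro^{reg}$, the $H$-action and (P2) are equivariant for the corresponding action of $\C^\times$, as they are in \cite{BL}. Then our isomorphism takes degree $i$ to homological degree $2d|R^+|-i$.

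Theorem \ref{Thm:iso} will follow from formulas that hold before completion. For $\alpha\in R^+$ consider the ideals
$$I_\alpha=(\alpha,\alpha^\vee)\subset A,\qquad I_\alpha^\times=(\alpha,1-t^{\alpha^\vee})\subset A^\times.$$
A nonpositive power of an ideal means the whole ring. Put $\Delta=\prod_{\alpha\in R^+}\alpha$. Let $J_d\subset H[\Delta^{-1}]$ consist of the elements $\sum_{w\in W}w^{-1}f_w\Delta^{-d}$ whose coefficients $f_w\in A$ satisfy
\begin{equation}\label{eq:conditions}
f_w\in I_\alpha^{d-1},\qquad f_w+f_{s_\alpha w}\in I_\alpha^d\qquad(\alpha\in R^+,\ w\in W).
\end{equation}
Define $J_d^\times\subset H^\times[\Delta^{-1}]$ in the same way from $A^\times$ and the ideals $I_\alpha^\times$.

\begin{Thm}\label{Thm:explicit}
The subspaces $J_d$ and $J_d^\times$ are sub-bimodules, and
\begin{enumerate}
\item $B_d\cong J_d$ as $H$-bimodules;
\item $H^{BM}_T(\Fl_{e_d})\cong J_d^\times$ as $H^\times$-bimodules.
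\end{enumerate}
\end{Thm}

Let us compare this with earlier work. The only previous proof of Theorem \ref{Thm:iso} that we know is the one in \cite{BL}. It deforms the two sides to bimodules over rational and trigonometric Cherednik algebras, and identifies the deformations by induction on $d$ and microlocalization. Deforming $B_d$ requires a Cohen-Macaulay property and a vanishing theorem, the latter proved in characteristic $p$. We need none of this. Accordingly, we do not reprove the deformed isomorphism of \cite{BL} or the dimension formula obtained there as an application.

Part (2) of Theorem \ref{Thm:explicit} is close to known results. Goresky, Kottwitz and MacPherson constructed the paving that we use \cite{GKM1}. In \cite{GKM2} they computed the ordinary equivariant homology of these fibers by reduction to $\SL_2$ and described the Springer action on fixed points. Kivinen \cite{Kivinen} adapted their method to Borel-Moore homology and found that the fiber in the affine Grassmannian gives $\Delta^{-d}\bigcap_\alpha(I_\alpha^\times)^d$. For $\GL_n$ he related this to the Procesi bundle through Haiman's theorems \cite{Haiman}. See \cite{CM} for affine flags in type $A$, and \cite{GKO} for the same ideals in the setting of Coulomb branches. Our proof of (2) follows the strategy of \cite{GKM2,Kivinen}.

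What we add is part (1), and the observation that the two formulas give the theorem at once. The idea is that sections of a vector bundle are detected at the generic points of divisors, where (P1)--(P3) leave no freedom. At these points $\Pro^{reg}$ has to be the integral closure of the structure sheaf in $\C(V)$, just as Haiman's bundle is in type $A$. Discarding subsets of codimension two is a familiar device in this subject; see \cite{Haiman} and \cite[Section 4]{BK}. The extension $\C(V)/\C(X)$ has ramification index $2$ along the exceptional divisors and is unramified along all others, and this produces (\ref{eq:conditions}).

From \cite{BL} we take only the definitions. Besides textbook material, we use the Ito-Reid description of crepant divisors and the localization theorem. Both are stated where they are needed.

Section \ref{S_coh} proves (1) of Theorem \ref{Thm:explicit}, and Section \ref{S_BM}, which is independent of it, proves (2). Theorem \ref{Thm:iso} is deduced in Section \ref{S_proof}. Section \ref{S_appl} records two consequences.

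\section{Procesi bundles in codimension one}\label{S_coh}

Here we find the stalks of $\Pro^{reg}$ at the prime divisors of $X$ and read off $B_d$. Put $F=\C(V)$, so that $\C(X)=F^W$. We write ${}^wf$ for the image of $f\in F$ under $w\in W$.

\subsection{Divisors on $X$}

For an irreducible $p\in A$, let $v_p$ be the $p$-adic valuation of $F$. For $\alpha\in R^+$, let $v_\alpha$ be the order of vanishing along $V^{s_\alpha}$, so that $I_\alpha^k=\{f\in A\mid v_\alpha(f)\geqslant k\}$. The element $\alpha$ is a uniformizer for $v_\alpha$, and $v_\alpha(\Delta)=1$. The residue field of $v_\alpha$ is $\C(V^{s_\alpha})(\alpha^\vee/\alpha)$, and $s_\alpha$ acts on it trivially.

Let $D\subset X$ be a prime divisor, with local ring $\Ocal_{X,D}\subset F^W$. We write $v|D$ if $v$ is a normalized discrete valuation of $F$ whose ring $O_v$ dominates $\Ocal_{X,D}$. Such valuations form one $W$-orbit. The integral closure of $\Ocal_{X,D}$ in $F$ is the semilocal Dedekind domain $S_D=\bigcap_{v|D}O_v$, and it contains $A$.

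\begin{Lem}\label{Lem:divisors}
The valuations over the non-exceptional prime divisors of $X$ are exactly the $v_p$. Those over the exceptional prime divisors are exactly the $v_\alpha$.
\end{Lem}
\begin{proof}
The first claim holds because $V\to Y$ is finite and $\rho$ is an isomorphism over the codimension one points of the normal variety $Y$.

For the second we use the following theorem, \cite[Theorem 1.4 and Section 2.8]{IR}. Let $\Gamma\subset\SL(V)$ be a finite group. For $g\in\Gamma$ of order $m$, choose coordinates in which $g$ is diagonal with entries $\exp(2\pi ia_j/m)$, $0\leqslant a_j<m$. Let $v_g$ be the monomial valuation with weights $a_j$. Then the exceptional divisors over $V/\Gamma$ of discrepancy zero are exactly those obtained by restricting the $v_g$ with $\sum a_j=m$.

The eigenvalues of $w\in W$ on $\h$ and on $\h^*$ are mutually inverse, so $\sum a_j/m=\operatorname{codim}_\h\h^w$. Hence the valuations in question are the $v_\alpha$. Since $\rho$ is crepant, every exceptional divisor of $X$ comes from one of them.

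Conversely, the center of $v_\alpha$ on $X$ dominates the image of $V^{s_\alpha}$ in $Y$. So it has codimension at most $2$ and meets $X^{reg}$. A divisor that is exceptional over a smooth variety has positive discrepancy. Therefore this center is a divisor.
\end{proof}

For $v|D$ and a subset $N\subset F$, let $\langle N\rangle_v\subset\prod_{w\in W}F$ be the $O_v$-span of the vectors $({}^wg)_{w\in W}$ with $g\in N$. Set
$$Q_{v_p}=\prod_{w\in W}O_{v_p},\qquad Q_{v_\alpha}=\Big\{q\in\prod_{w\in W}O_{v_\alpha}\ \Big|\ q_w\equiv q_{s_\alpha w}\bmod\alpha\text{ for all }w\Big\}.$$

\begin{Lem}\label{Lem:span}
For $v|D$ we have $\langle A\rangle_v=\langle S_D\rangle_v=Q_v$. Moreover, $S_D=A\cdot\Ocal_{X,D}$.
\end{Lem}
\begin{proof}
Let $W_v$ be the pointwise stabilizer of the center of $v$ on $V$. It is $\{1\}$ for $v=v_p$, since each $V^w$ has even codimension, and it is $\{1,s_\alpha\}$ for $v=v_\alpha$. In both cases $W_v$ acts trivially on the residue field of $v$, so it is the inertia group of $v$. This gives $\langle A\rangle_v\subset\langle S_D\rangle_v\subset Q_v$.

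Fix $w\in W$. For each $u\notin W_vw$ there is $g_u\in A$ such that ${}^wg_u-{}^ug_u$ is a unit of $O_v$. As $\langle A\rangle_v$ is a unital $O_v$-algebra, it contains the vector $q$ with entries
$$q_y=\prod_{u\notin W_vw}({}^yg_u-{}^ug_u),\qquad y\in W.$$
These entries are units for $y\in W_vw$ and are zero otherwise. If $v=v_p$, such vectors span $Q_v$. If $v=v_\alpha$, multiply $q$ by $({}^{yw^{-1}}\alpha+\alpha)_{y\in W}\in\langle A\rangle_v$. The product $q'$ has one nonzero entry, $q'_w=2\alpha q_w$. The vectors $q$ and $q'$ span the part of $Q_v$ supported on $\{w,s_\alpha w\}$. This proves the first claim.

The map $F\otimes_{F^W}F\to\prod_{w}F$, $f\otimes g\mapsto(f\cdot{}^wg)_w$, is bijective, and $O_v$ is faithfully flat over $\Ocal_{X,D}$. So $\langle N\rangle_v=O_v\otimes_{\Ocal_{X,D}}N$ for every $\Ocal_{X,D}$-submodule $N\subset F$. By the first claim and faithful flatness, the inclusion $A\cdot\Ocal_{X,D}\subset S_D$ is an equality.
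\end{proof}

\subsection{Stalks of the Procesi bundle}\label{SS_stalks}

By (P1), the generic fiber of $\Pro^{reg}$ is a right module over $H\otimes_{A^W}F^W=F\#W$. By (P2), its $W$-invariants are spanned over $F^W$ by the trivializing section $\mathbf{1}$ of $\Pro^{reg}\epsilon$. Galois descent shows that $g\mapsto\mathbf{1}g$ identifies $F$ with the generic fiber. The action becomes
\begin{equation}\label{eq:right_action}
g\cdot(w^{-1}f)=({}^wg)f,\qquad f,g\in F,\ w\in W.
\end{equation}
From now on we regard $\Pro^{reg}$ as a subsheaf of the constant sheaf $F$. Its sign component $\Ocal^{reg}(1)$ is a line bundle. Put $\Delta^\vee=\prod_{\alpha\in R^+}\alpha^\vee$.

\begin{Prop}\label{Prop:stalks}
For every prime divisor $D\subset X$ we have
$$\Pro^{reg}_D=S_D,\qquad \Ocal^{reg}(1)_D=\delta_D\Ocal_{X,D}.$$
Here $\delta_D=\Delta$ if $D$ is exceptional, and otherwise $\delta_D\in\{\Delta,\Delta^\vee\}$ is a unit of $S_D$.
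\end{Prop}
\begin{proof}
The stalk $\Pro^{reg}_D$ is stable under $A$ and $\Ocal_{X,D}$. By Lemma \ref{Lem:span}, it is a fractional ideal of $S_D$. It is also $W$-stable, so there is $m_D\in\Z$ with
$$\Pro^{reg}_D=\{g\in F\mid v(g)\geqslant-m_D\text{ for all }v|D\}.$$
By (P2), the $W$-invariants of this module are $\Ocal_{X,D}$. The ramification index of $v$ is $|W_v|$, so this means $0\leqslant m_D<|W_v|$. Thus $m_D=0$ for non-exceptional $D$, and $m_D\in\{0,1\}$ for exceptional $D$.

Multiplication embeds $\Ocal^{reg}(\ell)$ into $F$. A global section satisfies $v_p\geqslant0$ for all $p$, so it lies in $A$. Hence the global sections generate a submodule of $S_D$. If $m_D=1$, then $\Delta^{-1}\in\Ocal^{reg}(1)_D$, and $\Ocal^{reg}(\ell)_D$ contains $\Delta^{-\ell}\notin S_D$. This contradicts (P3). So $\Pro^{reg}_D=S_D$ for all $D$.

It remains to find the sign component of $S_D$. If $D$ is not exceptional, one of the coprime polynomials $\Delta,\Delta^\vee$ is a unit of $S_D$. Division by it takes the sign component onto $S_D^W=\Ocal_{X,D}$. If $D$ is exceptional, an element of the sign component satisfies $v_\alpha\geqslant1$ for each $v_\alpha|D$, because $s_\alpha$ is trivial on the residue field. So we can divide by $\Delta$.
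\end{proof}

\subsection{Computation of $B_d$}

\begin{proof}[Proof of (1) of Theorem \ref{Thm:explicit}]
Identify the generic fiber of $\Ocal^{reg}(d)\otimes\Pro^{reg}$ with $F$ by $\Delta^{\otimes d}\otimes g\mapsto g$. This is $H$-linear, since $H$ acts on the second factor only. By Proposition \ref{Prop:stalks}, the stalk at $D$ becomes $(\delta_D/\Delta)^dS_D$.

The action (\ref{eq:right_action}) identifies $F\#W$ with the space of all $F^W$-linear maps $F\to F$. Passing to generic fibers, we get an embedding
$$B_d=\operatorname{Hom}(\Pro^{reg},\Ocal^{reg}(d)\otimes\Pro^{reg})\hookrightarrow F\#W.$$
The left action of $H$, which comes from $\Pro^{reg,*}$, becomes left multiplication, and the right action becomes right multiplication.

A rational section of a vector bundle on $X^{reg}$ is regular if and only if it is regular at every prime divisor. So an element $\sum_ww^{-1}f_w\Delta^{-d}$ with $f_w\in F$ lies in $B_d$ if and only if $\sum_w({}^wg)f_w\in\delta_D^dS_D$ for all $D$ and all $g\in S_D$. By Lemma \ref{Lem:span}, this says that
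$$v\Big(\sum_wq_wf_w\Big)\geqslant d\,v(\delta_D)\qquad\text{for all }D,\ v|D,\ q\in Q_v.$$
Lemma \ref{Lem:divisors} lists the valuations that occur. For $v=v_p$ the condition is $v_p(f_w)\geqslant0$ for all $w$. Taken over all $p$, it means that $f_w\in A$. The module $Q_{v_\alpha}$ is spanned by the vectors $\alpha\mathbf{e}_w$ and $\mathbf{e}_w+\mathbf{e}_{s_\alpha w}$, where $(\mathbf{e}_w)$ is the standard basis. So for $v=v_\alpha$ the condition is
$$v_\alpha(f_w)\geqslant d-1,\qquad v_\alpha(f_w+f_{s_\alpha w})\geqslant d.$$
This is (\ref{eq:conditions}).
\end{proof}

\section{Borel-Moore homology}\label{S_BM}

We now compute $M=H^{BM}_T(\Fl_{e_d})$, which is defined as the direct limit over projective $T$-stable subvarieties. Put $\Ring=H^*_T(pt)=\C[\h]$. The group $\Wt$ acts on $\Ring$ through $W$.

\subsection{Cells and localization}

We identify $\Wt$ with the fixed locus $\Fl^T$, which lies in $\Fl_{e_d}$. The Schubert cell $C_x=\Iw x\Iw/\Iw$ is a product of affine root subgroups. In particular, it is a linear representation of $T$ whose weights are roots. The next lemma is a special case of \cite{GKM1}, and we include the short argument.

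\begin{Lem}\label{Lem:paving}
Each $C_x\cap\Fl_{e_d}$ is an affine space. The classes of the closures of these cells form a basis of $M$ over $\Ring$.
\end{Lem}
\begin{proof}
Write ${}^x\bb=\Ad(x)\bb$. The map $g\mapsto\Ad(g^{-1})s$, $g\in\Iw$, defines a section of the homogeneous vector bundle on $C_x$ with fiber $\bb/(\bb\cap t^{-d}\,{}^x\bb)$. Its zero locus is $C_x\cap\Fl_{e_d}$. Its differential at $x$ is the operator $\operatorname{ad}s$ on $\bb/(\bb\cap{}^x\bb)$, followed by the projection to that fiber. Since $s$ is regular, the differential is onto. So the zero locus is smooth at $x$.

The zero locus is stable under $T$ and under loop rotation. A suitable one-parameter subgroup of their product contracts $C_x$ to $x$. An affine variety that is contracted by $\C^\times$ to a smooth point is an affine space. The equivariant Borel-Moore homology of each cell is therefore free of rank one and lies in even degrees. The long exact sequences for the filtration by cells give the second claim.
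\end{proof}

We use the localization theorem in two standard forms; see \cite{AB,Brion}. Let $Z$ be a projective $T$-variety.
\begin{itemize}
\item[(L1)] Let $Z'\subset Z$ be closed and $T$-stable. Suppose $f\in\Ring$ vanishes on the Lie algebra of the stabilizer of each point of $Z\setminus Z'$. Then $H^{BM}_T(Z')\to H^{BM}_T(Z)$ becomes bijective after inverting $f$.
\item[(L2)] If $Z$ is smooth and $Z^T$ is finite, then after localization $[Z]=\sum_{z\in Z^T}[z]/e_z$, where $e_z$ is the product of the tangent weights at $z$.
\end{itemize}
By the description of the cells $C_x$, (L1) applies to $\Wt\subset\Fl_{e_d}$ with $f=\Delta$. So the classes $[x]$, $x\in\Wt$, form a basis of $M[\Delta^{-1}]$ over $\Ring[\Delta^{-1}]$. As $M$ is free, we obtain
\begin{equation}\label{eq:embedding}
M\subset M[\Delta^{-1}]\xrightarrow{\sim}H^\times[\Delta^{-1}],\qquad f[x]\mapsto x^{-1}f.
\end{equation}
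We identify $M$ with its image. Thus $[x]=x^{-1}$, and $\Ring$ acts by right multiplication.

\subsection{The two actions}\label{SS_actions}

In the equivariant-centralizer-monodromy action, $\Ring$ acts by the equivariant parameters, and $y\in\Wt$ acts by $f[x]\mapsto({}^{y^{-1}}\!f)[y^{-1}x]$. This formula is the definition given in \cite[Section 5.2]{BL}. Under (\ref{eq:embedding}) the action is right multiplication. That it preserves $M$ will be visible from the answer.

The Chern-Springer action is $\Ring$-linear and has three kinds of generators. A character $\lambda$ of $T$ acts by the Chern class of the associated line bundle on $\Fl$, whose weight at $x$ is ${}^x\lambda$. An element $\pi\in\Wt$ of length zero acts by pullback along $g\Iw\mapsto g\pi\Iw$.

A simple affine reflection $\sigma$ acts by Lusztig's construction \cite{Lusztig}; see also \cite{Yun}. Let $\mathfrak{P}\supset\Iw$ be the parahoric subgroup attached to $\sigma$, let $L$ be its reductive quotient, and let $\mu:\tilde{\mathfrak{l}}\to\mathfrak{l}$ be the Grothendieck-Springer map for $L$. Over the regular semisimple locus $\mu$ is a double cover. The deck transformation extends uniquely to an involution of $\mu_*\omega$, where $\omega$ is the dualizing complex. The projection $p$ from $\Fl_{e_d}$ to its image in $G(\Kcal)/\mathfrak{P}$ is the base change of $\tilde{\mathfrak{l}}/L\to\mathfrak{l}/L$ along the map $q$ induced by $g\mathfrak{P}\mapsto\Ad(g^{-1})e_d$. So the involution acts on $p_*\omega=q^!\mu_*\omega$, and hence on $M$.

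\begin{Lem}\label{Lem:CS}
Under (\ref{eq:embedding}), the Chern-Springer action is left multiplication.
\end{Lem}
\begin{proof}
By $\Ring$-linearity it suffices to check that $\lambda\cdot[x]=({}^x\lambda)[x]$, $\pi\cdot[x]=[x\pi^{-1}]$ and $\sigma\cdot[x]=[x\sigma]$. The first two formulas restate the definitions.

For the third (compare \cite[Section 14.4]{GKM2}), base change allows us to work in the fiber of $p$ through $x$. This fiber is $\mu^{-1}(\xi)$ for some $\xi\in\h\subset\mathfrak{l}$, and its $T$-fixed points are $x$ and $x\sigma$. Choose a real segment $\Sigma=[\xi,\xi']\subset\h$ all of whose points, except possibly $\xi$, are regular in $\mathfrak{l}$. The pushforward maps
$$H^{BM}_T(\mu^{-1}(\xi))\rightarrow H^{BM}_T(\mu^{-1}(\Sigma))\leftarrow H^{BM}_T(\mu^{-1}(\xi'))$$
commute with $\sigma$. The space $\mu^{-1}(\Sigma)$ is $\mu^{-1}(\xi)$ with a segment of fixed points attached at $x$ and another at $x\sigma$. So the left map is an isomorphism, and it takes $[x]$ and $[x\sigma]$ to the classes of the two points of $\mu^{-1}(\xi')$. The deck transformation exchanges these two points.
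\end{proof}

\subsection{The contribution of one root}

Fix $\alpha\in R^+$. Let $T_\alpha$ be the identity component of $\ker\alpha\subset T$, and let $M_\alpha\subset M$ be the image of $H^{BM}_T(\Fl_{e_d}^{T_\alpha})$.

\begin{Prop}\label{Prop:rank1}
The module $M_\alpha$ consists of the elements $\sum_ww^{-1}f_w\alpha^{-d}$ such that $f_w\in(I_\alpha^\times)^{d-1}$ and $f_w+f_{s_\alpha w}\in(I_\alpha^\times)^d$ for all $w\in W$.
\end{Prop}
\begin{proof}
{\it Step 1}. We pass to $\SL_2$. Let $\SL_2(\Kcal)$ act on $\Fl$ through the root homomorphism of $\alpha$, and let $\Wt_\alpha\subset\Wt$ be generated by $s_\alpha$ and $t^{\alpha^\vee}$. The locus $C_x^{T_\alpha}$ is the product of those affine root subgroups in $C_x$ that lie over $\pm\alpha$. So it is the orbit of $x$ under the standard Iwahori subgroup of $\SL_2(\Kcal)$. Hence $\Fl^{T_\alpha}$ is a disjoint union of $\SL_2(\Kcal)$-orbits, one for each coset $\Wt_\alpha x$. Each orbit is a copy of the affine flag variety of $\SL_2$.

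Write $s=s'+c\alpha^\vee$ with $\alpha(s')=0$ and $c\neq0$. The element $t^ds'$ is fixed by $\SL_2(\Kcal)$ and lies in every ${}^x\bb$. So $\Fl_{e_d}$ meets each orbit in the affine Springer fiber of $\gamma=t^d\operatorname{diag}(1,-1)$. In the next three steps we work in one orbit and call this fiber $Z$.

{\it Step 2}. We describe $Z$. Points of the orbit are the edges of the tree of $\SL_2(\Kcal)$. The vertices of the tree are the homothety classes of lattices $E\subset\Kcal^2$, and the neighbors of $E$ form the projective line $\mathbb{P}(E/tE)$. The $T$-fixed vertices are the classes $a_k$ of $t^k\C[[t]]\oplus\C[[t]]$, $k\in\Z$; they form the standard apartment. Its edges $x_k=\{a_{k-1},a_k\}$ are the elements of our coset in $\Wt$. We have $x_{k-2}=t^{-\alpha^\vee}x_k$, that is, $[x_{k-2}]=[x_k]t^{\alpha^\vee}$.

Any vertex is represented by a lattice with basis $(t^k,0),(f,1)$, where $k\in\Z$ and $f\in\Kcal$. Its distance from the apartment is $\max(0,k-\operatorname{val}f)$. The lattice is $\gamma$-stable exactly when $k-\operatorname{val}f\leqslant d$. Thus $Z$ is the set of edges with both ends within distance $d$ of the apartment.

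{\it Step 3}. We produce classes. For $k\in\Z$ and $1\leqslant r\leqslant d$, let $P_{k,r}$ be the Bott-Samelson variety of walks of length $r$ in the tree that start at $a_k$, with backtracking allowed. It is an iterated $\mathbb{P}^1$-bundle. Taking the last edge gives a morphism $\phi:P_{k,r}\to Z$. The fixed points of $P_{k,r}$ are the walks inside the apartment, and a step from $a_j$ to $a_{j\pm1}$ contributes the tangent weight $\pm\alpha$. Group these walks by the number $j$ of downward steps among the first $r-1$. Then (L2) gives
\begin{equation}\label{eq:class}
\begin{split}
\phi_*[P_{k,r}]&=\sum_{j=0}^{r-1}(-1)^j\binom{r-1}{j}\big([x_{k+r-2j}]-[x_{k+r-2j-1}]\big)\alpha^{-r}\\
&=\big([x_{k+r}]-[x_{k+r-1}]\big)(1-t^{\alpha^\vee})^{r-1}\alpha^{-r}.
\end{split}
\end{equation}

{\it Step 4}. We show that these classes and the $[x_k]$ span $H^{BM}_T(Z)$ over $\Ring$. By Lemma \ref{Lem:paving} for $\SL_2$, the Iwahori orbits cut $Z$ into $T$-stable affine cells, so the classes of the cell closures span. The cell of $x_n$ is a point if $n=0$ or $d=0$. Let $n,d>0$ and put $r=\min(n,d)$; the case $n<0$ is symmetric.

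The Iwahori orbit of $x_n$ consists of the last edges of the non-backtracking walks $(a_{-1},a_0=u_0,u_1,\ldots,u_n)$. Once such a walk leaves the apartment, each step takes it farther away. So the last edge lies in $Z$ exactly when $u_{n-r}=a_{n-r}$. Hence $\phi$ maps a dense open subset of $P_{n-r,r}$ bijectively onto the cell, and $\phi_*[P_{n-r,r}]$ is the class of its closure.

{\it Step 5}. We identify the span. Put $z=1-t^{\alpha^\vee}$. Let $N\subset H^\times$ be the $\Ring$-span of the differences $[x]-[x']$ with $x\in\Wt$ and $x'\in\Wt_\alpha x$. Summing over all orbits, we get from (\ref{eq:class}) and Step 4 that
$$M_\alpha\alpha^d=H^\times\alpha^d+\sum_{r=1}^dNz^{r-1}\alpha^{d-r}.$$
The coset of $t^\lambda w$ is $t^{\lambda+\Z\alpha^\vee}\{w,s_\alpha w\}$. So $\sum_ww^{-1}f_w\in H^\times$ lies in $N$ if and only if $f_w+f_{s_\alpha w}\in zA^\times$ for all $w$.

For each pair $\{w,s_\alpha w\}$, use the coordinates $(f_w,f_w+f_{s_\alpha w})$. The corresponding summand of $H^\times$ is $A^\times\oplus A^\times$, and that of $N$ is $A^\times\oplus zA^\times$. The summand of $M_\alpha\alpha^d$ is therefore $(\alpha,z)^{d-1}\oplus(\alpha,z)^d$, as claimed.
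\end{proof}

\subsection{Computation of the homology}

\begin{proof}[Proof of (2) of Theorem \ref{Thm:explicit}]
Let $\Ring_\alpha$ be obtained from $\Ring$ by inverting the positive roots other than $\alpha$. A point of $C_x\setminus C_x^{T_\alpha}$ has a nonzero coordinate whose weight is a root different from $\pm\alpha$. So (L1) with $f=\Delta/\alpha$ gives $M\Ring_\alpha=M_\alpha\Ring_\alpha$. Inside $\Ring[\Delta^{-1}]$ we have $\Ring=\bigcap_\alpha\Ring_\alpha$. Since $M$ is free, it follows that
$$M=\bigcap_{\alpha\in R^+}M_\alpha\Ring_\alpha.$$
By Proposition \ref{Prop:rank1}, an element $\sum_ww^{-1}f_w\Delta^{-d}$ of $H^\times[\Delta^{-1}]$ lies in $M$ if and only if
$$f_w\in(I_\alpha^\times)^{d-1}\Ring_\alpha,\qquad f_w+f_{s_\alpha w}\in(I_\alpha^\times)^d\Ring_\alpha$$
for all $\alpha$ and $w$. These conditions force $f_w\in\bigcap_\alpha A^\times\Ring_\alpha=A^\times$.

A positive root $\beta\neq\alpha$ is not a zero divisor modulo any power of $I_\alpha^\times$. Indeed, complete $\alpha,\beta$ to a basis of $\h^*$; then the quotient is a polynomial ring in $\beta$ over a subring. So we may drop $\Ring_\alpha$ from the conditions, and $M=J_d^\times$.

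Right multiplication by $A^\times$ preserves these conditions, and right multiplication by $W$ permutes them. The left action is left multiplication by Lemma \ref{Lem:CS}. Hence $M=J_d^\times$ is an equality of bimodules.
\end{proof}

\section{Proof of the main theorem}\label{S_proof}

It remains to see that completion removes the difference between $J_d$ and $J_d^\times$.

\begin{proof}[Proof of Theorem \ref{Thm:iso}]
The power series $(1-e^{\alpha^\vee})/\alpha^\vee$ is invertible. So $I_\alpha$ and $I_\alpha^\times$ generate the same ideal $I_\alpha^\wedge\subset A^\wedge$. Define $J_d^\wedge\subset H^\wedge[\Delta^{-1}]$ by (\ref{eq:conditions}), using $A^\wedge$ and these ideals.

As a right $A$-module, $J_d$ is the kernel of the map
$$\bigoplus_wA\longrightarrow\bigoplus_{\alpha,w}\big(A/I_\alpha^{d-1}\oplus A/I_\alpha^d\big),\qquad(f_w)\mapsto(f_w,\,f_w+f_{s_\alpha w}),$$
and likewise for $J_d^\times$ and $J_d^\wedge$. The ring $A^\wedge$ is flat over both $A$ and $A^\times$. With Theorem \ref{Thm:explicit}, this gives
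$$B_d^\wedge\cong J_d\otimes_AA^\wedge=J_d^\wedge=J_d^\times\otimes_{A^\times}A^\wedge\cong H^{BM}_T(\Fl_{e_d})^\wedge.$$
The points $0\in\h^*$ and $1\in T^\vee$ are $W$-fixed, so the completions can equally be taken over the central subalgebras $\C[\h^*]^W$ and $\C[T^\vee]^W$. This is how the $H^\wedge$-bimodule structures arise, and both of them become multiplication in $H^\wedge[\Delta^{-1}]$. The theorem follows.

Finally, consider the gradings. In the equivariant setting the section $\mathbf{1}$ is invariant, so the identification in Section \ref{SS_stalks} is equivariant. Trivializing $\Ocal^{reg}(d)$ by $\Delta^{\otimes d}$ makes the map $B_d\to J_d$ lower degrees by $2d|R^+|$. The map (\ref{eq:embedding}) takes homological degree $j$ to degree $-j$. So degree $i$ in $B_d^\wedge$ corresponds to homological degree $2d|R^+|-i$.
\end{proof}

\begin{Rem}\label{Rem:sign}
For $d>0$, condition (P3) is necessary. Assume only (P1) and (P2), and recall the integers $m_D\in\{0,1\}$ from the proof of Proposition \ref{Prop:stalks}. If they all vanish, then $\Delta$ and $\Delta^\vee$ generate $\Ocal^{reg}(1)$ in codimension one, and (P3) holds.

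Otherwise, take $v_\alpha|D$ with $m_D=1$. Then $\Pro^{reg}_D=\Delta^{-1}S_D$ and $\Ocal^{reg}(1)_D=\Delta^{-1}\Ocal_{X,D}$, so the stalk of $\Ocal^{reg}(d)\otimes\Pro^{reg}$ is $\Delta^{-2d-1}S_D$. Every element of $H\Delta^{-d}$ maps $\Pro^{reg}_D$ into this stalk. So such divisors impose no condition in the computation of $B_d$, and $B_d^\wedge$ becomes free after localization at the prime ideal $I_\alpha^\wedge$. The localization of $H^{BM}_T(\Fl_{e_d})^\wedge\cong J_d^\wedge$ has as a direct summand the $d$th power of the maximal ideal of a regular local ring of dimension $2$. It is therefore not free.
\end{Rem}

\section{Applications}\label{S_appl}

We give two further consequences of Theorem \ref{Thm:explicit}. The first recovers the flatness of $B_d$ proved in \cite[Section 6.1]{BL}.

\begin{Cor}
As a right module, $B_d$ is free over $\C[\h]$ and over $\C[\h^*]$.
\end{Cor}
\begin{proof}
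The module $J_d^\wedge\cong M\otimes_{\C[T^\vee]}\C[T^\vee]^{\wedge_1}$ is flat over $\Ring$ by Lemma \ref{Lem:paving}. So the finitely generated graded $\C[\h^*]$-module $\operatorname{Tor}_1^{\Ring}(J_d,\C)$ has zero completion at $0$, and hence vanishes. By the graded Nakayama lemma, $J_d$ is free over $\Ring$. Conditions (\ref{eq:conditions}) are symmetric in roots and coroots, so the same argument for the dual group gives freeness over $\C[\h^*]$.
\end{proof}

For $\GL_n$ a localization suffices in place of the completion, as is mentioned without proof in the introduction of \cite{BL}. Let $z_1,\ldots,z_n$ be the standard basis of $\Lambda\subset\h$. The substitution $t^{z_i}\mapsto z_i$ identifies $H^\times$ with $H[(z_1\cdots z_n)^{-1}]$.

\begin{Cor}
For $G=\GL_n$, the $H^\times$-bimodules $B_d[(z_1\cdots z_n)^{-1}]$ and $H^{BM}_T(\Fl_{e_d})$ are isomorphic.
\end{Cor}
\begin{proof}
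The elements $1-z_i/z_j$ and $z_i-z_j$ differ by a unit of $A^\times$, so $I_\alpha^\times=I_\alpha A^\times$. Localization is flat, and hence $J_d\otimes_AA^\times=J_d^\times$.
\end{proof}

\end{document}
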